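# Cobordism categories with Baas–Sullivan singularities: a direct proof by corrugation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perlmutter identified the classifying space of the cobordism category of manifolds with $k$ Baas–Sullivan singularities. We give a short, self-contained proof for all $k$ at once. Its main step is an explicit formula that inverts the scanning map on compact families. No case of the theorem is assumed: the Galatius–Madsen–Tillmann–Weiss theorem and Genauer's theorem for unoriented manifolds are special cases of the argument.

## 1. Introduction

Let $\Sigma=(P_1,\dots,P_k)$ be a list of closed smooth manifolds, with $k\ge0$, and let $d\ge 0$. The category $\mathbf{Cob}^\Sigma_d$ and the spectrum $\mathsf{MT}_\Sigma(d)$ are recalled in §2.

**Theorem** (Perlmutter [P2, Theorem 1.4]). *There is a weak homotopy equivalence*
$$B\mathbf{Cob}^\Sigma_d\simeq\Omega^{\infty-1}\mathsf{MT}_\Sigma(d).$$

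### Previous proofs

The case $k=0$ is due to Galatius, Madsen, Tillmann and Weiss [GMTW], whose proof uses Phillips' submersion theorem. It was reproved by delooping one coordinate at a time [Ga, GRW], and by Gromov's h-principle for microflexible sheaves [RW]. Genauer [Ge] treated manifolds with corners, where each $P_i$ is a point. Steimle [St] derived Genauer's fibre sequence from an additivity theorem.

For general $\Sigma$, the only proof I know is Perlmutter's. The paper [P1] adapts [GMTW] to $k=1$. The paper [P2] then inducts on $k$. It builds a Bockstein fibre sequence by lifting concordances, and compares it with a sequence of spectra by a Pontryagin–Thom construction with compatible tubular neighbourhoods.

### What is new

The new result is the proof. It uses no submersion theorem or other h-principle, no delooping machinery, no Bockstein sequence and no induction on $k$. It also does not need the contractibility of embedding spaces.

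The idea is as follows. A point in the target of scanning gives a piece of manifold $F(s)$ near each point $(0,s)$ of a Euclidean space $\mathbb R\times Y$. We would like to assemble the pieces into the set of $(t,y)$ with $(t,y)\in F(y)$. This need not be a manifold, because $F(y)$ may change too quickly. We therefore replace $y$ by a map $\sigma(t,y)$ that is close to $y$ but has very small derivative. Such a map exists on a thin corrugated slab, just as a road with many switchbacks climbs with small slope. If $\Phi$ identifies $\mathbb R\times Y$ with the slab, the required manifold is
$$W=\{z:\ \Phi(z)\in F(\sigma(\Phi z))\}.\tag{1}$$
Both $\Phi$ and $\sigma$ are explicit. To accommodate the singularities, we switch off some corrugations in the collars.

The argument also works in each finite ambient dimension. It gives the unstable refinement (5) below, which for $k=0$ is in [Ga, GRW, RW].

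The corrugated slab is the idea behind holonomic approximation, due to Eliashberg and Mishachev [EM] following Gromov. Explicit formulas for their "mountain path" example appear in [MTh]. Here only the map $\sigma$ has to be constructed, and the manifolds come from the substitution (1). Lemma 3 uses Weinstein's averaging of submanifolds [We], based on an idea of Whitney. Proposition 1 and Lemma 5 adapt standard arguments from [GMTW, Ga, GRW]. All of these steps are proved below.

### Background

We use Sard's theorem, the implicit function theorem, tubular neighbourhoods, and the following formal facts.

- **(H1)** A degreewise weak equivalence of semi-simplicial spaces induces a weak equivalence of realisations [ERW, Theorem 2.2].
- **(H2)** The total homotopy fibre of a cube is its iterated homotopy fibre [Go, §1]. So it preserves vertexwise weak equivalences and commutes, up to weak equivalence, with loop spaces and mapping telescopes. For a $k$-cube of spectra it is the $k$-fold desuspension of the total homotopy cofibre.
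- **(H3)** A map $D\to\Gamma$ is a weak equivalence if, for every closed ball $X$, every compatible pair of maps $(X\to\Gamma,\ \partial X\to D)$ is homotopic through such pairs to one induced by a map $X\to D$.

Spaces are compactly generated. Increasing unions have the colimit topology, so a compact family lies in a single stage.

## 2. Definitions

### Spaces of manifolds

For $U$ open in a Euclidean space, let $\Psi_q(U)$ be the space of smooth $q$-dimensional submanifolds without boundary that are closed subsets of $U$ [GRW, §2]. Its base point is $\varnothing$, which is its only point if $q<0$. A manifold is near $W$ if, on a large compact set, it is the graph of a $C^\infty$-small normal field on $W$.

By the implicit function theorem, a family $W_x$ is continuous exactly when $\{(x,z):z\in W_x\}$ is closed and is locally cut out by submersions in $z$ whose $z$-derivatives of all orders are continuous in $(x,z)$. Hence products and transverse preimages of continuous families are continuous.

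### Coordinates

As in [P2], fix embeddings $P_i\subset E_i$ in Euclidean spaces, and let $p_i=\dim P_i$. Put
$$V_i=\mathbb R\times E_i,\qquad C_i=\mathbb R\times P_i\subset V_i.$$
The first coordinate of $V_i$ is the *collar coordinate* $r_i$. For $n\ge0$ and $I\subset\{1,\dots,k\}$, put
$$d_I=d-\sum_{i\in I}(p_i+1),\qquad E_I=\prod_{i\in I}E_i,\qquad Y_I=\mathbb R^n\times\prod_{i\notin I}V_i,\qquad Z_I=\mathbb R\times Y_I.$$
The first coordinate of $Z_I$ is the *time* $t$, and we identify $s\in Y_I$ with $(0,s)\in Z_I$. For $i\notin I$ we reorder factors to write $Y_I=V_i\times Y_{I\cup i}$ and $Z_I=V_i\times Z_{I\cup i}$. We write $\|\cdot\|$ for the maximum norm and $|\cdot|$ for the Euclidean norm.

Call $y\in Y_I$ *$R$-far* if some collar coordinate exceeds $R$, or some other coordinate exceeds $R$ in absolute value. Let $D_n$ be the union, over $R$, of the spaces of tuples $W=(W_I)_I$ with $W_I\in\Psi_{d_I}(Z_I)$ such that:

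- **(D1)** $W_I$ contains no point $(t,y)$ with $y$ $R$-far.
- **(D2)** $W_I=C_i\times W_{I\cup i}$ on $\{r_i<-R\}$, for each $i\notin I$.

### The category

A non-identity morphism of $\mathbf{Cob}_n$ consists of times $a<b$ and compact $d_I$-manifolds with corners
$$W_I\subset Z_I\cap\{a\le t\le b,\ r_i\ge0\text{ for all }i\notin I\},$$
with boundary on the walls of this region. Each $W_I$ is cylindrical in $t$ near $t=a$ and $t=b$, and agrees with $C_i\times W_{I\cup i}$ near $r_i=0$. An object is a time together with an analogous tuple of $(d_I-1)$-manifolds in the spaces $Y_I$. Composition is union, and identities are adjoined disjointly. Finally, $\mathbf{Cob}^\Sigma_d=\bigcup_n\mathbf{Cob}_n$.

This is the category of [P2, §4]: $W_\varnothing$ is the $\Sigma$-cobordism, and $W_I$ is $\beta_IW_\varnothing$. If all $P_i$ are non-empty, then $W_\varnothing$ determines the tuple. Otherwise the $W_I$ are kept as data, as in [P2, Definition 2.1].

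Prolonging all collars to infinity turns an object or morphism into a point of $D_n$. We topologise $\mathbf{Cob}_n$ by this point, stage by stage in $R$, together with the times.

This agrees with the topology in [P2], which is that of embeddings modulo $\Sigma$-diffeomorphisms. Indeed, taking the image of an embedding is continuous. Conversely, rescale time to $[0,1]$ and let $W'$ be near $W$. The nearest-point projections $W'_I\to W_I$ are diffeomorphisms, and near the walls they respect the product structures. Their inverses parametrise $W'$ continuously. So the image map has local sections, and the topologies agree.

### The spectrum

Let $\mathrm{Th}_q(Z)\subset\Psi_q(Z)$ consist of the affine $q$-planes in $Z$ and $\varnothing$. Via $(L,v)\mapsto L-v$, this is the Thom space of the orthogonal complement of the tautological bundle over the Grassmannian. The spaces $\mathrm{Th}_q(\mathbb R^N)$, with structure maps $(L,u)\mapsto L\times\{-u\}$, form the spectrum $\mathsf{MT}(q)$. It is trivial for $q<0$.

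Write $S^E$ for the one-point compactification of $E$. Let
$$c_i:S^{E_i}\to\mathrm{Th}_{p_i}(E_i)$$
be the Pontryagin–Thom map of $P_i$. Let $M_I$ be the spectrum whose space in degree $\dim Z_\varnothing$, as $n$ varies, is $\mathrm{Th}_{d_I}(Z_I)\wedge S^{E_I}$. It is equivalent to the $|I|$-fold desuspension of $\mathsf{MT}(d_I)$. The maps
$$M_{I\cup i}\to M_I,\qquad (L,e_i,e)\mapsto(\mathbb R\times c_i(e_i)\times L,\ e),\tag{2}$$
where $e_i\in E_i$ and $e\in E_I$, form a commutative cube. By definition [P2, §7.4], $\mathsf{MT}_\Sigma(d)$ is its total homotopy cofibre.

## 3. From the category to $D_n$

**Proposition 1.** *There is a zigzag of weak equivalences $B\mathbf{Cob}_n\simeq D_n$, compatible with increasing $n$.*

*Proof.* Let $\mathcal N_l$ be the space of strings of $l$ composable non-identity morphisms. Since identities were adjoined disjointly, $B\mathbf{Cob}_n$ is the realisation of the semi-simplicial space $\mathcal N_\bullet$.

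Let $\mathcal R_l$ be the space of tuples $(W;a_0<\dots<a_l)$, where $W\in D_n$ and each $a_j$ is a regular value of $t$ on every $W_I$. Regularity is an open condition, since by (D1) and (D2) it can be tested on a compact set. Let $\mathcal R^\perp_l\subset\mathcal R_l$ be the subspace where $W$ is cylindrical near each $a_j$ and (D2) holds on $\{r_i<\varepsilon\}$ for some $\varepsilon>0$. Cutting down to $a_0\le t\le a_l$ and $r_i\ge 0$ gives the first map in
$$|\mathcal N_\bullet|\longleftarrow|\mathcal R^\perp_\bullet|\longrightarrow|\mathcal R_\bullet|\longrightarrow D_n.$$

*The first two maps.* In each degree, prolonging collars is a section of the cutting map, so we may regard $\mathcal N_l\subset\mathcal R_l^\perp\subset\mathcal R_l$.

By rescaling a fixed smooth step function on each $[a_j,a_{j+1}]$, choose a smooth non-decreasing map $\kappa_a:\mathbb R\to[a_0,a_l]$, depending continuously on $a$. We require it to equal $a_j$ near $a_j$ and to have no other critical values.

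Given a compact family in $\mathcal R_l$, with constant $R$, gradually translate it by $R+1$ in every collar coordinate. Then take preimages under
$$t\mapsto(1-u)t+u\kappa_a(t),\qquad 0\le u\le1.$$
These preimages are transverse because the $a_j$ are regular values. The deformation preserves both subspaces and ends in $\mathcal N_l$. By (H3), both inclusions are weak equivalences, and hence so is the cutting map. Now apply (H1).

*The last map.* A point of $|\mathcal R_\bullet|$ is a tuple $W$ with a formal convex combination of regular times. Take a map from a ball $X$ to $D_n$, with a lift $\mu$ over $\partial X$. By compactness, all times used by $\mu$ are at most some $T$.

By Sard's theorem, $X$ has a finite open cover $(U_j)$ and distinct times $b_j>T$ such that $b_j$ is regular throughout $U_j$. A subordinate partition of unity gives a lift $\nu=\sum_j\varphi_j[b_j]$ over all of $X$. Every time in $\mu$ precedes every time in $\nu$, so $(1-u)\mu+u\nu$ is a homotopy of lifts over $\partial X$. Now apply (H3). ∎

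## 4. Inverting the scanning map

Any based maps $\gamma_i:S^{E_i}\to\Psi_{p_i}(E_i)$ define a strictly commutative cube $A(\gamma)$. Its vertices are
$$A_I=\mathrm{Map}_*\big(S^{\mathbb R^n\times E_{I^c}},\ \Psi_{d_I}(Z_I)\big),$$
and its edge $A_{I\cup i}\to A_I$ sends $f$ to
$$(e,s)\mapsto\mathbb R\times\gamma_i(e)\times f(s).$$
A point of the total homotopy fibre $\operatorname{tfib}A(\gamma)$ is a tuple of maps $f_I:[-\infty,\infty]^{I^c}\to A_I$. Here $f_I$ is the base point where some coordinate $r_i$ is $+\infty$, and is the image of $f_{I\cup i}$ where $r_i=-\infty$.

Put $g_i(e)=P_i-e$. By (D1) and (D2), the formula $f_I(s)=W_I-s$, for $s\in Y_I$, defines the *scanning map*
$$D_n\to\operatorname{tfib}A(g).$$
The collar coordinates of $s$ serve as the coordinates of $[-\infty,\infty]^{I^c}$, and the others as loop coordinates.

**Proposition 2.** *The scanning map is a weak equivalence for every $n$.*

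### 4.1. Windows

For $\rho\ge1$, the *$\rho$-window about* $s\in Y_I$ is $\{z\in Z_I:\|z-s\|<\rho\}$. Consider tuples $F=(F_I)$, where $F_I$ assigns to each $s\in Y_I$ a $d_I$-manifold $F_I(s)$ closed in this window, and $F_I(s)-s$ is continuous in $s$. We impose two conditions:

- **(F1)** $F_I(s)=\varnothing$ if $s$ is $R$-far.
- **(F2)** If $s=(v,s')\in V_i\times Y_{I\cup i}$ has $r_i<-R$, then $F_I(s)=C_i\times F_{I\cup i}(s')$ in the window.

For fixed $R$, give these tuples the compact-open topology on the maps $s\mapsto F_I(s)-s$. Let $\Gamma^\rho$ be the union over all large $R$. Scanning becomes the map $D_n\to\Gamma^\rho$ for which $F_I(s)$ is the part of $W_I$ in the window.

Note that $F_I(s)-s$ is unchanged if each coordinate of $s$ is truncated to $[-R,R]$. So compactness arguments apply uniformly in $s$.

Let $A^\rho$ be the cube $A(g)$ with each $Z_I$ replaced by the $\rho$-window about $0$. The inclusion of a window in a larger one, or in $Z_I$, is isotopic through embeddings to a diffeomorphism. Hence the restrictions $A(g)\to A^\rho\to A^1$ are vertexwise homotopy equivalences.

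The natural map $\Gamma^\rho\to\operatorname{tfib}A^\rho$ is also a weak equivalence. Indeed, stage $R$ of $\Gamma^\rho$ is the same total fibre, with all loops and paths parametrised by $[-R,R]$. Extending loops by the base point is a vertexwise equivalence. Extending paths by constants is precomposition with the truncation $[-\infty,\infty]\to[-R,R]$, which is homotopic to a homeomorphism relative to the endpoints.

It therefore suffices to prove that $D_n\to\Gamma^1$ is a weak equivalence. We also know that the restriction $\Gamma^5\to\Gamma^1$ is one.

### 4.2. Smoothing in $s$

Call $F$ *smooth* if each set
$$\widehat F_I=\{(s,z):z\in F_I(s)\}$$
is a smooth manifold transverse to the slices $s=\text{const}$.

**Lemma 3.** *A compact family in $\Gamma^5$, restricted to $\Gamma^3$, is homotopic to a family of smooth elements for which the manifolds $\widehat F_I$ vary continuously. The homotopy fixes every member that comes from $D_n$.*

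*Proof.* We suppress $I$ and the parameter. By compactness, there is a small $\eta>0$ such that every $z$ with $\|z-s\|\le4$ and $\operatorname{dist}(z,F(s))\le2\eta$ has a unique nearest point $\pi(s,z)\in F(s)$, smooth in $z$.

Let $v=z-\pi(s,z)$, and let $\Pi$ be the orthogonal projection onto the normal space of $F(s)$ at $\pi(s,z)$. For each $s$, the section $v$ of the bundle $\operatorname{im}\Pi$ cuts out $F(s)$ transversally.

On the set where $\|z-s\|<3$ and $\operatorname{dist}(z,F(s))<\eta$, convolve $v$ and $\Pi$ in each coordinate of $s$ with a fixed mollifier, scaled to small width $\theta$. The results $v^\theta$ and $\Pi^\theta$ are smooth in $(s,z)$. As $\theta\to0$, they tend uniformly to $v$ and $\Pi$, together with each $z$-derivative.

For small $\theta$, the eigenspaces of $\Pi^\theta$ with eigenvalue greater than $1/2$ span a smooth bundle. Project $v^\theta$ orthogonally to this bundle, and let $F^\theta(s)$ be the zero set of the resulting section. For all sufficiently small $\theta$, this zero set is cut out transversally in $z$. It lies within $\eta/2$ of $F(s)$, so it is closed in the window. We obtain a homotopy starting at $F^0=F$, with the required smoothness for $\theta>0$.

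Convolution fixes data that are independent of $s$, so members coming from $D_n$ are fixed. For a product $C_i\times F'(s')$, both $v$ and $\Pi$ are direct sums whose first summand is independent of $s$. Thus $(C_i\times F')^\theta=C_i\times(F')^\theta$. So (F1) and (F2) persist with $R+1$ in place of $R$. ∎

### 4.3. The switchback

**Lemma 4.** *Given $R,\varepsilon>0$, there are smooth maps $\sigma_I:Z_I\to Y_I$ and open embeddings*
$$\Phi_I:Z_I\to Z_I,\qquad\Phi_I(t,y)=(h_I(y)+\delta\tanh t,\ y),\qquad\delta>0,$$
*with the following properties.*

- **(a)** *On the image of $\Phi_I$ we have $|t|<2$ and $\|\sigma_I(t,y)-y\|<1$.*
- **(b)** *On this image, each component of $\sigma_I$ has differential of norm less than $\varepsilon$, except possibly the $V_i$-components at points with $r_i<-R-1$.*
- **(c)** *Where $r_i<-R-2$, we have $\Phi_I=\mathrm{id}_{V_i}\times\Phi_{I\cup i}$, and the $Y_{I\cup i}$-part of $\sigma_I$ is $\sigma_{I\cup i}$.*

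*Proof.* First let $I=\varnothing$, and let $y_1,\dots,y_m$ be the coordinates of $Y_\varnothing$. Choose a smooth $\chi:\mathbb R\to[0,1]$ that is $0$ on $(-\infty,-R-2]$ and $1$ on $[-R-1,\infty)$. Put $\chi_j=\chi(r_i)$ if $y_j$ is a coordinate of $V_i$, and $\chi_j=1$ if it is a coordinate of $\mathbb R^n$.

For frequencies $\omega_j>5$, define $t_0=t$ and
$$
\begin{aligned}
t_j&=\omega_j\big(t_{j-1}-\chi_j\sin(\omega_jy_j)\big),\\
\sigma_j&=y_j+\frac{\cos(\omega_jy_j)}{\omega_j}\big(2t_{j-1}-\sin(\omega_jy_j)\big).
\end{aligned}
$$
Let $\sigma=(\sigma_1,\dots,\sigma_m)$. The function $t_m$ has the form $(t-h(y))/\delta$ with $\delta=(\omega_1\cdots\omega_m)^{-1}$. This defines $\Phi$, whose image is the slab $|t_m|<1$.

Since $|t_{j-1}|\le1+|t_j|/\omega_j$, downward induction gives $|t_j|<2$ on the slab for all $j$. Hence $|\sigma_j-y_j|\le5/\omega_j<1$, which proves (a).

Differentiation gives
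$$d\sigma_j=\frac{2}{\omega_j}\cos(\omega_jy_j)\,dt_{j-1}-2\sin(\omega_jy_j)\big(t_{j-1}-\sin(\omega_jy_j)\big)\,dy_j.$$
Where $\chi_j=1$, the last bracket equals $t_j/\omega_j$. At such points of the slab,
$$|d\sigma_j|\le\frac{2}{\omega_j}\big(|dt_{j-1}|+2\big).$$
The norm of $dt_{j-1}$ is bounded in terms of $\chi$ and $\omega_1,\dots,\omega_{j-1}$ alone. Choosing $\omega_1,\omega_2,\dots$ successively large proves (b).

Where $r_i<-R-2$, the cutoffs $\chi_j$ belonging to $V_i$ vanish. There, all the $t_j$, and all components of $\sigma$ outside $V_i$, are independent of the $V_i$-coordinates. Define $h_I$ and $\sigma_I$ by restricting $h$ and the $Y_I$-part of $\sigma$ to the region where $r_i<-R-2$ for all $i\in I$. They inherit (a) and (b), and they satisfy (c). ∎

### 4.4. Proof of Proposition 2

We apply (H3) to $D_n\to\Gamma^1$. Since $\Gamma^5\to\Gamma^1$ is a weak equivalence under $D_n$, we may start with a family $F:X\to\Gamma^5$ that is the scan of a family $W:\partial X\to D_n$ on the boundary. Restrict $F$ to $\Gamma^3$ and smooth it by Lemma 3. Fix $R$ valid for both $F$ and $W$. We again suppress $I$ and the parameter $x\in X$.

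The manifold $\widehat F$ is transverse to the slices $s=\text{const}$. By compactness, there is $\varepsilon>0$ with the following property:

> $(*)$ Let $L:Z\to Y$ be a linear map whose components have norm at most $\varepsilon$. Then $\{(L\xi,\xi):\xi\in Z\}$ is transverse to $\widehat F$ at every $(s,w)\in\widehat F$ with $\|w-s\|\le2$.

Take $\Phi$ and $\sigma$ from Lemma 4 for this $R$ and $\varepsilon$. We make two deformations in $\Gamma^1$.

**Step 1: move into the slab.** For $0\le u\le1$, the map $\Phi^u=(1-u)\,\mathrm{id}+u\Phi$ is an open embedding. It changes only $t$, and it carries each $1$-window into the $2$-window with the same centre. Deform $F(s)$ through $(\Phi^u)^{-1}F(s)$, and deform $W$ through $(\Phi^u)^{-1}W$. By (c), the conditions (D1), (D2), (F1) and (F2) hold throughout with constant $R+3$.

**Step 2: replace $s$ by $\sigma$.** For $0\le\lambda\le1$, put $s_\lambda(w)=(1-\lambda)s+\lambda\sigma(w)$ and
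$$G^\lambda(s)=\big\{z:\ \|z-s\|<1,\ \ \Phi(z)\in F\big(s_\lambda(\Phi z)\big)\big\}.\tag{3}$$
Write $z=(t,y)$ and $w=\Phi(z)$. Both $s$ and $\sigma(w)$ are within distance less than $1$ of $y$ in the maximum norm. With (a), this gives
$$\|s_\lambda(w)-y\|<1,\qquad\|w-s_\lambda(w)\|<2.\tag{4}$$
So $w$ lies in the window where $F(s_\lambda(w))$ is defined.

We claim that $w\mapsto(s_\lambda(w),w)$ is transverse to $\widehat F$ at these points. Its differential is $\xi\mapsto(\lambda\,d\sigma(\xi),\xi)$. By (b), the components of $\lambda\,d\sigma$ have norm less than $\varepsilon$, except for $V_i$-components where $r_i(y)<-R-1$.

In that exceptional case, (4) gives $r_i(s_\lambda(w))<-R$. By (F2), the $V_i$-directions in the variable $s$ are then tangent to $\widehat F$. We may therefore replace the exceptional components by zero without affecting transversality. The claim now follows from $(*)$.

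Since $\Phi$ is an open embedding, $G^\lambda(s)$ is a transverse preimage of $\widehat F$. It is thus a manifold of the correct dimension, closed in its window, and continuous in $(x,\lambda,s)$.

It remains to check the boundary conditions. If $s$ is $(R+3)$-far, then $s_\lambda(w)$ is $R$-far by (4), so $G^\lambda(s)$ is empty. If $s=(v,s')$ has $r_i<-R-3$, then (c) applies throughout the window and (F2) applies at $s_\lambda(w)$. Formula (3) then reads
$$G^\lambda_I(s)=C_i\times G^\lambda_{I\cup i}(s').$$
So $G^\lambda$ is a homotopy in $\Gamma^1$. It starts where Step 1 ended. Over $\partial X$ it is constant, because there $F(s)$ is $W$ in every window.

**The result is a scan.** At $\lambda=1$, the variable $s$ enters (3) only through the window. Thus $G^1$ is the scan of
$$W'=\{z\in Z:\ \Phi(z)\in F(\sigma(\Phi z))\}.$$
For $\lambda=1$, the estimates (4), and hence the transversality argument, hold for every $z\in Z$. So $W'$ is a continuous family of manifolds closed in $Z$. By (a), (c), (F1) and (F2), it satisfies (D1) and (D2) with constant $R+3$. Over $\partial X$ it equals $\Phi^{-1}W$, the end of the deformation of $W$ in Step 1. Hence $W':X\to D_n$ is the map required by (H3). ∎

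## 5. Identifying the target

**Lemma 5.** *The inclusion $\mathrm{Th}_q(Z)\subset\Psi_q(Z)$ is a weak equivalence. The maps $g_i,c_i:S^{E_i}\to\Psi_{p_i}(E_i)$ are based homotopic.*

*Proof.* Take a compact family in $\Psi_q(Z)$. Choose $\eta>0$ so that each member $W$ with $\operatorname{dist}(0,W)<2\eta$ has a unique point $w$ nearest to $0$, depending continuously on the member. For $1\le\lambda<\infty$, put $W^\lambda=\lambda W$ if $\operatorname{dist}(0,W)\ge\eta$. Otherwise put
$$W^\lambda=\lambda(W-w)+\mu w,\qquad\mu=\min\Big(\lambda,\ \frac{\eta}{\eta-|w|}\Big).$$
This is continuous, and $W^1=W$. As $\lambda\to\infty$, the limit is $\varnothing$ in the first case. In the second case it is the affine plane
$$T_wW+\frac{\eta}{\eta-|w|}\,w.$$
The extension to $\lambda=\infty$ is also continuous at $|w|=\eta$. Indeed, $W$ misses the open ball of radius $|w|$ about $0$, and $\mu\le\lambda$. So $W^\lambda$ misses the open ball of radius $\mu|w|$, and this radius tends to infinity.

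The deformation fixes $\varnothing$, preserves $\mathrm{Th}_q(Z)$, and ends in $\mathrm{Th}_q(Z)$. The first assertion follows from (H3).

Now apply the deformation to the family $g_i(e)=P_i-e$. Suppose $e=p+v$, with $v$ normal to $P_i$ at $p$ and $|v|<\eta$. Then the end result is $T_pP_i-\frac{\eta}{\eta-|v|}v$. For all other $e$ it is $\varnothing$. This is the Pontryagin–Thom map of a tubular neighbourhood of $P_i$, so it is based homotopic to $c_i$. ∎

*Proof of the Theorem.* Choose based homotopies $\gamma_i^u$ from $g_i$ to $c_i$. Form the cube with vertices $\mathrm{Map}([0,1],A_I)$ whose edges use $\gamma_i^u$ at parameter $u$. Evaluation at $0$ and $1$ gives vertexwise equivalences to $A(g)$ and $A(c)$.

The edges of $A(c)$ preserve affine planes. By Lemma 5 we may therefore replace $\Psi$ by $\mathrm{Th}$ in that cube. Propositions 1 and 2 and (H2) now give, for every $n$,
$$B\mathbf{Cob}_n\ \simeq\ \operatorname{tfib}\Big(I\mapsto\Omega^{\,n+\dim E_{I^c}}\,\mathrm{Th}_{d_I}(Z_I)\Big).\tag{5}$$
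All maps in this zigzag commute with increasing $n$. On the cubes, increasing $n$ sends $f$ to $(s,u)\mapsto f(s)\times\{-u\}$.

Let $E=E_1\times\dots\times E_k$. Smashing with the identity of $S^{E_I}$ gives maps
$$\Omega^{\,n+\dim E_{I^c}}\,\mathrm{Th}_{d_I}(Z_I)\longrightarrow\Omega^{\,n+\dim E}\big(\mathrm{Th}_{d_I}(Z_I)\wedge S^{E_I}\big).$$
By (2), they form a map of cubes. They become weak equivalences on mapping telescopes over $n$, by the suspension isomorphism for stable homotopy groups.

Since $\dim Z_\varnothing=n+\dim E+k+1$, the telescope on the right is $\Omega^{\infty-k-1}M_I$. Passing to the limit in (5) and using (H2), we obtain
$$B\mathbf{Cob}^\Sigma_d\ \simeq\ \Omega^{\infty-k-1}\operatorname{tfib}(M_\bullet)\ \simeq\ \Omega^{\infty-1}\mathsf{MT}_\Sigma(d).\qquad∎$$
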